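\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\def\Gm{{\mathbb G}_m}
\def\Fk{\F_{q^k}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\kras{\mathbf{K}}
\def\IC{{\rm IC}}
\def\tr{{\rm tr}}
\def\Nm{{\rm Nm}}
\def\Res{{\rm Res}}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.\/}\ }

\title{Homogeneous planes and hyperfields of bounded complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes and Consani reduced the classification of the finite commutative extensions of the Krasner hyperfield to a case of the conjecture that a finite projective plane with a point-transitive collineation group is Desarguesian. We prove this conjecture in bounded complexity: if the plane and the group are defined over a finite field by first-order formulas of bounded length, and the order is large, then the plane is Desarguesian. The characteristic and the dimension are arbitrary, and the group need not be commutative. It follows that no algebraic construction of this kind yields infinitely many non-Desarguesian finite hyperfields. The proof uses convolution of perverse sheaves to recover Singer's description of the plane from its incidence matrix.
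\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the case left open in the classification of the finite commutative extensions of the Krasner hyperfield $\kras=\{0,1\}$. Connes and Consani \cite{CC} showed that the ad\`ele class space of a global field is a hyperring over $\kras$, and began to develop algebraic geometry over this base. The role of finite fields is played there by the finite commutative hyperfields $\H\supset\kras$. Such a hyperfield is a projective geometry on which $\H^\times$ acts simply transitively. Either the geometry has at most one line, or $\H=\F_{q^m}/\F_q^\times$, or the geometry is a non-Desarguesian plane (\cite{CC}, Theorem 3.11).

The third possibility would be excluded by a long-standing conjecture: {\em a finite projective plane with a point-transitive group of collineations is Desarguesian}. Ostrom and Wagner \cite{OW} proved this for doubly transitive groups. Kantor \cite{Kantor} reduced the primitive case to planes with a prime number of points, which are related to Fermat surfaces in \cite{TZ}. Gill \cite{Gill} showed that in a counterexample the group is almost solvable. For a cyclic group it is not even known that the order of the plane is a prime power, although Peluse \cite{Peluse} has proved an asymptotic form of that statement. Low and Schmidt \cite{LS} recently settled a parallel problem, for intransitive abelian groups of order $n(n-1)$ on planes of order $n$.

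Finite non-Desarguesian planes are usually obtained by writing formulas over a finite field, with case distinctions governed by norms or power residues. Families such as those of Hall, Hughes and Figueroa are given by a fixed set of formulas, and this is the natural place to look for a counterexample. Our main result (Theorem \ref{main}) is the following.

\smallskip
{\em A projective plane of large order with a point-transitive group of collineations is Desarguesian, provided that the plane and the group are defined over a finite field by formulas of bounded length.}
\smallskip

By the work of Ax \cite{Ax}, it is equivalent to say that an infinite projective plane definable in a pseudofinite field, with a definable point-transitive group, is Desarguesian. In this form it is the counterpart of the theorem of Salzmann and L\"owen \cite{Salzmann}, \cite{Lowen} that homogeneous compact connected planes are classical. The consequence for hyperfields is Corollary \ref{hyper}. We do not prove the unrestricted conjecture, and the bound on the order is not explicit.

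In \S \ref{definable} and \S \ref{matrix} we pass from a sequence of counterexamples to a family of planes over the extensions of one finite field, acted on by a semiabelian variety $G$. The Fourier transform of the incidence matrix is then a multiple of a unitary matrix. In \S \ref{convolution} we interpret this fact through the Tannakian formalism of Gabber--Loeser \cite{GL}, Katz \cite{Katz} and Forey--Fres\'an--Kowalski \cite{FFK}, and find that all the sheaves which make up the incidence matrix have Euler characteristic one. Sidon sets are used in \cite{FFK} to determine Tannakian groups; here the information flows the other way. The relation between dense Sidon sets and planes is studied in \cite{EM}.

In \S \ref{euler} we show that the supports of these sheaves are, up to isogeny, products of projective lines with three punctures. This is a logarithmic analogue, in positive characteristic, of the characterization of products of genus two curves by Hacon and Pardini \cite{HaP}. Finally, in \S \ref{singer}, the independence of Gauss sums shows that the pieces assemble into Singer's plane \cite{Singer}.

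\section{Definable planes and hyperfields}\label{definable}

In this section we state the results and collect what is needed about definable sets.

\begin{defn}
A finite structure has complexity $\leq C$ if, for some finite field $\F$, it is isomorphic to a structure whose underlying sets are subsets of $\F^C$, and whose sets, relations and operations are defined by first-order formulas of length $\leq C$ in the language of rings, with parameters in $\F$.
\end{defn}

For a plane $\Pi$ with a collineation group $\Gamma$, the structure $(\Pi,\Gamma)$ consists of the points, the lines, the incidence relation, the group and its action.

\begin{thm}\label{main}
For every $C$ there is $n_0$ with the following property. Let $\Pi$ be a finite projective plane of order $\geq n_0$ and $\Gamma$ a group of collineations, such that $(\Pi,\Gamma)$ has complexity $\leq C$. Assume that either

$(a)$~$\Gamma$ is transitive on points, or

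$(b)$~$\Gamma$ is commutative and acts freely on points with at most $C$ orbits.

\noindent Then $\Pi$ is Desarguesian.
\end{thm}

\begin{cor}\label{hyper}
For every $C$, only finitely many isomorphism classes of finite hyperfields $\H\supset\kras$ of complexity $\leq C$ have a non-Desarguesian plane as their geometry. Every other commutative $\H$ of complexity $\leq C$ with $\dim_\kras\H\geq3$ is of the form $\F_{q^m}/\F_q^\times$.
\end{cor}

\proof Suppose that the geometry is a plane. The group $\H^\times$ acts simply transitively on its points (\cite{CC}, Lemma 3.5). A collineation of a finite plane fixes as many lines as points, so the lines are the translates of one of them and are indexed by $\H^\times$. Thus $(\Pi,\H^\times)$ has complexity bounded in terms of $C$, and Theorem \ref{main} applies. The last statement follows from \cite{CC}, Theorem 3.8. \endproof

\begin{example}{\rm
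The Hughes planes of order $q^2$, $q$ odd, with the group ${\rm PGL}_3(\F_q)$, have bounded complexity and are not Desarguesian. The group has two orbits on points. Thus transitivity cannot be weakened in $(a)$.}
\end{example}

\subsection{Extension of the base field}

\begin{lem}\label{transfer}
For every formula $\psi(y)$ there are $q_0$ and $N$ such that, for $q\geq q_0$, any tuple $b$ in $\F_q$ and any $k\equiv1 \pmod N$, the statement $\psi(b)$ holds in $\F_q$ if and only if it holds in $\Fk$.
\end{lem}

\proof In all large finite fields, $\psi$ is equivalent to a fixed Boolean combination of formulas $\exists t\ f(y,t)=0$ with $f\in\Z[y,t]$ (\cite{Ax}, \cite{Kiefe}). If $k$ is prime to $(\deg f)!$, then $f(b,t)$ has a root in $\Fk$ if and only if it has one in $\F_q$. \endproof

Fix $\F_q$, of characteristic $p$. We call $k$ {\em admissible} if it is large and $k\equiv 1\pmod N$. The modulus $N$ will be replaced by a multiple finitely many times, usually without comment, and asymptotic statements refer to admissible $k\to\infty$. We fix a prime $\ell\neq p$ and identify $\bar\Q_\ell$ with $\C$.

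Let $Z$ be a subset of a variety over $\F_q$ defined by a formula with parameters in $\F_q$. By Galois stratification (\cite{FJ}, Chapters 30 and 31), one has for admissible $k$
\begin{equation}\label{strat}
1_{Z(\Fk)}=\sum c_\nu\tau_\nu .
\end{equation}
Here the sum is finite and the $c_\nu$ are algebraic numbers. Each $\tau_\nu$ is the trace function, extended by zero, of a geometrically irreducible local system with finite monodromy on a smooth, geometrically irreducible, locally closed subvariety. Indeed, for admissible $k$ a smooth connected stratum which is geometrically reducible has no points. Also, an irreducible representation which is geometrically reducible has trace zero on the Frobenius coset.

By the trace formula and the Lang--Weil estimates, $|Z(\Fk)|$ is a linear combination of $k$-th powers of algebraic integers. If non-zero, it is asymptotic to $cq^{dk}$ for some $c>0$ and some integer $d\geq0$.

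\begin{lem}\label{powersum}
Let $n_k=|Z(\Fk)|$ and $v_k=n_k^2+n_k+1$.

$(1)$~The $p$-adic valuation of $v_k$ does not tend to infinity.

$(2)$~Let $c>0$, $d\geq1$ and $Q=q^{dk}$. Neither of the equalities $v_k=c(Q-1)^2$, $v_k=c(Q^2-1)$ can hold for all admissible $k$.
\end{lem}

\proof Write $k=1+Nj$ and $n_k=\sum b_\mu\mu^j$, where the $\mu$ are distinct non-zero algebraic integers. We may assume that they generate, together with $q^N$, a torsion-free group. The sequences formed from this group make up a ring of Laurent polynomials over $\bar\Q$. Since $n_k$ is rational, so is the coefficient $b_1$ of $\mu=1$.

$(1)$~Fix a place of $\bar\Q$ above $p$, and let $u_j$ be the sum of the terms in which $\mu$ is a unit at that place. If $v_k\to0$ there, then $u_j^2+u_j+1\to0$. As $u_{j+i!}\to u_j$ for $i\to\infty$, this sequence vanishes identically. The ring is a domain, so $u_j$ is a constant primitive cube root of unity. This contradicts $b_1\in\Q$.

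$(2)$~Each of the polynomials $4c(Q-1)^2-3$ and $4c(Q^2-1)-3$ has a simple non-zero root. Since $Q$ is a non-constant monomial, neither is a square in our ring. But $4v_k-3=(2n_k+1)^2$. \endproof

\section{The incidence matrix over a semiabelian variety}\label{matrix}

In this section we replace $\Gamma$ by a group of points of a semiabelian variety. Commutative groups are written additively.

\begin{lem}\label{index}
Let $G$ be a semiabelian variety over $\F_q$ and let $m\geq1$. For suitable $N$, the index of $G(\F_q)$ in $G(\Fk)$ is prime to $m$ for all $k\equiv1\pmod N$.
\end{lem}

\proof Up to sign, the index is a product of terms $1+\alpha+\dots+\alpha^{k-1}$ with fixed algebraic integers $\alpha$. For suitable $N$, each term is $1$ modulo every prime above $m$. \endproof

We set $A_k=|G(\F_q)|\cdot G(\Fk)$. For admissible $k$ one has $G(\Fk)=G(\F_q)\times A_k$, and $|A_k|$ may be assumed prime to any given integer.

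\begin{prop}\label{reduction}
If Theorem \ref{main} is false, there exist a semiabelian variety $G$ over some $\F_q$, an integer $r$, and formulas with parameters in $\F_q$ which define over $\Fk$, for all admissible $k$,

$\bullet$~a non-Desarguesian plane $\Pi_k$, of order $n_k\to\infty$;

$\bullet$~an action of $A_k$ by collineations, free on points and on lines;

$\bullet$~representatives $P_1,\dots,P_r$ of the orbits on points and $B_1,\dots,B_r$ of the orbits on lines.
\end{prop}

\proof Take counterexamples of unbounded order, given by the same formulas and satisfying the same hypothesis $(a)$ or $(b)$. Their ultraproduct $(\Pi,\Gamma)$ is definable in a pseudofinite field $\F$. By \cite{HP}, Theorem C, there are a connected algebraic group $G$ over $\F$ and a definable subgroup $R\subset\Gamma\times G(\F)$ whose projections ${\rm pr}_1,{\rm pr}_2$ have finite kernels and images of finite index. Passing to a centralizer, we make $\ker {\rm pr}_2$ central in $R$.

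By \L o\'s's theorem these properties hold, with the same orders and indices, over some arbitrarily large $\F_q$. By Lemma \ref{transfer} they hold over $\Fk$ for admissible $k$, giving $\Pi_k,\Gamma_k,R_k$. There is a constant $C'$, depending only on the formulas, such that a set of points with more than $C'$ elements has at least $q^k/C'$ elements \cite{CDM}. Having more than $C'$ points is a first-order property, so we may assume $n_k\to\infty$. Let $v_k=n_k^2+n_k+1$.

The group $G$ is solvable. Otherwise $G(\Fk)$ has a non-abelian composition factor whose order tends to infinity. Such a factor is unaffected by subgroups of bounded index and by bounded kernels, so it is also a composition factor of $R_k$ and of $\Gamma_k$. This is absurd in case $(b)$. In case $(a)$ it contradicts the theorem of Gill \cite{Gill}: a non-solvable transitive group of a finite non-Desarguesian plane is an extension of ${\rm SL}_2(5)$ or ${\rm SL}_2(5).2$ by a group of odd order.

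Next suppose that the affine part of $G$ has a non-trivial unipotent radical $U$. The inverse image of $U(\Fk)$ in $R_k$ is normal and nilpotent. Project its Sylow $p$-subgroup to $\Gamma_k$ and intersect with the normal core of ${\rm pr}_1(R_k)$. This gives a subnormal $p$-subgroup of $\Gamma_k$, which shows that $|O_p(\Gamma_k)|\to\infty$. The orbits of $O_p(\Gamma_k)$ on points have a common length $p^b$, which divides $v_k$. A non-trivial collineation fixes at most $2n_k+1$ points, so counting orbits gives
$$
v_k/p^b\leq v_k/|O_p(\Gamma_k)|+2n_k+1 .
$$
Hence $b\to\infty$, contrary to Lemma \ref{powersum}. Thus $G$ is semiabelian.

Let $i$ be the index of ${\rm pr}_2(R_k)$ and let $j=2|\ker{\rm pr}_2|$. The commutators of $R_k$ lie in the central subgroup $\ker {\rm pr}_2$, so $x\mapsto x^j$ is a homomorphism which kills that subgroup. We obtain a definable homomorphism
$$
G(\Fk)\to\Gamma_k,\qquad g\mapsto {\rm pr}_1(x^j)\quad\text{where }\ {\rm pr}_2(x)=ig .
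$$
Its kernel has bounded order, and by counting its image has bounded index. The orbits of the image therefore have length $\gg v_k$. An element of this commutative group which fixes a point fixes a whole orbit, and so is trivial. Thus the image acts freely on points, hence on lines, with a bounded number of orbits.

Replace $q$ by $q^k$ for one large admissible $k$, and apply Lemma \ref{transfer} to the statement listing the kernel and a system of orbit representatives. The kernel is then contained in $G(\F_q)$, so $A_k$ acts freely. The translates of the representatives by $G(\F_q)$ represent its orbits. \endproof

For the rest of the paper we fix such data. Our aim is to prove that $\Pi_k$ is Desarguesian. Put
$$
D_{ij}=\{a\in A_k\mid aP_i\in B_j\},
$$
and let $1_D$ be the $r\times r$ matrix of the indicator functions of these sets, viewed on $G(\Fk)$. Two points lie on exactly one line. Consequently each $D_{ij}$ is a {\em Sidon set}, \ie a non-zero element is a difference of two of its elements in at most one way. For the same reason the matrix $\hat D(\chi)=\sum_a\chi(a)1_D(a)$ satisfies
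\begin{equation}\label{unitary}
\hat D(\chi)\hat D(\chi)^*=n_kI
\end{equation}
for every character $\chi$ of $G(\Fk)$ which is non-trivial on $A_k$.

Define $c>0$ and $d\geq1$ by $n_k\sim cQ$, where $Q=q^{dk}$. Since $v_k=r|A_k|$, one has $\dim G=2d$. By \eqref{strat}, outside a fixed subvariety of dimension $<d$,
\begin{equation}\label{expansion}
1_D=\sum_\nu C_\nu\tau_\nu .
\end{equation}
Here the $C_\nu$ are non-zero matrices, and $\tau_\nu$ is the trace function of a local system $\rho_\nu$ as in \eqref{strat}, on a dense open subset of a closed subvariety $X_\nu\subset G$ of dimension $d$. Let $M_\nu$ be the intersection complex of $\rho_\nu$ on $X_\nu$, normalized to be perverse of weight zero. By collecting terms, we assume that the $M_\nu$ are geometrically pairwise non-isomorphic, and that $\rho_\nu$ is trivial if it is geometrically trivial. In the latter case we call $M_\nu$ {\em plain}.

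By Chebotarev's theorem, $C_\nu$ is the limit of the mean value of $1_D\bar\tau_\nu$ on $X_\nu(\Fk)$. Since $1_D\geq0$, we obtain:

\smallskip
$(+)$~{\em Each $X_\nu$ supports a plain term of \eqref{expansion}. The entries of its matrix are non-negative, and they are positive wherever $C_\nu$ has a non-zero entry.}
\smallskip

Given $m\geq1$, we may assume that multiplication by $m$ is an automorphism of $A_k$, and compose the action with its inverse. We call this operation {\em dilation} by $m$. It replaces $D_{ij}$ by $mD_{ij}$, and the new $M_\nu$ are constituents of the old $[m]_*M_\nu$.

\section{Convolution and unitary matrices}\label{convolution}

In this section we show that, after a dilation, every $M_\nu$ has Euler characteristic one.

\subsection{The Tannakian formalism}

We recall four facts on perverse sheaves defined over finite fields. The ambient group is any semiabelian variety $G$. We write $e(M)$ for the Euler characteristic, $t_M$ for the trace function, and $S(M,\chi)=\sum_x\chi(x)t_M(x)$. Convolution is taken with compact supports.

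\smallskip
$(F1)$~One has $e(M)\geq0$, and $M$ is called {\em negligible} if $e(M)=0$. The perverse cohomology of $M*M'$ is negligible in non-zero degrees. Modulo negligible objects one obtains a Tannakian category, in which $M$ has dimension $e(M)$. Thus $M$ has an arithmetic group and, over $\bar\F_q$, a geometric group. For a set of $\chi$ of density tending to one, the twist of $M$ by the character sheaf of $\chi$ has cohomology only in degree zero (\cite{GL}, \S 3; \cite{FFK}, Theorem 1 and Chapter 3).

\smallskip
$(F2)$~If $G$ is a torus or an abelian variety, a simple negligible sheaf is geometrically of the form $\cL\otimes\pi_S^*M'[\dim S]$. Here $\cL$ is a character sheaf of finite order, $S\neq0$ is a connected subgroup, $\pi_S:G\to G/S$ is the projection, and $M'$ is simple and not negligible (\cite{GL}, Th\'eor\`eme 5.1.1; \cite{W}, Theorem 3; both applied repeatedly).

\smallskip
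$(F3)$~Let $\pi:T\times Y\to Y$ be the projection, where $T$ is a torus and $Y$ a variety. Given finitely many perverse sheaves $M$ on $T\times Y$, there is a character sheaf $\cL$ on $T$, of $\ell$-power order, such that $R\pi_!(M\otimes\cL)=R\pi_*(M\otimes\cL)$ for each of them (\cite{GL}, Corollaire 2.3.2; \cite{FFK}, Chapter 2). This complex is perverse, it is pure if $M$ is, and its Euler characteristic is $e(M)$.

\smallskip
$(F4)$~Consider finitely many geometrically simple $M_\nu$, pure of weight zero. Let $K$ be a maximal compact subgroup of the arithmetic group of their sum, and $H\subset K$ the normal subgroup which is maximal compact in the geometric group. On average over $k$, the tuples $(S(M_\nu,\chi))$ are equidistributed like the tuples $(\tr(g|M_\nu))$, $g\in K$ (\cite{FFK}, Theorem 2 and Chapter 4, applied to sums of the $M_\nu$ and their duals).

\smallskip
We use $(F4)$ after adjoining a skyscraper at $0$ on which Frobenius acts by a primitive $N$-th root of unity. This gives a coset $H\gamma$ such that each tuple $(\tr(g|M_\nu))$, $g\in H\gamma$, is a limit of tuples $(S(M_\nu,\chi))$ with $k$ admissible. This remains true after discarding any set of $\chi$ of density tending to zero.

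All our sheaves arise from sheaves with finite monodromy by the six operations, Tate twists and passage to subquotients. Their Frobenius eigenvalues are therefore Weil numbers which are units away from $p$. The next lemma concerns such sheaves. Its first part extends results of Katz for $\Gm$ (\cite{Katz}, Chapter 8), whose integrality argument we adapt, and of Weissauer \cite{W2} for abelian varieties.

\begin{lem}\label{punctual}
Let $M$ be geometrically simple and not negligible on a semiabelian variety $G$.

$(1)$~If the geometric group of $M$ is finite, the support of $M$ is a point.

$(2)$~If $e(M)=1$, the support of $M$ lies in a coset of the maximal torus of $G$.
\end{lem}

\proof We may extend $\F_q$ and assume that $M$ has weight zero. If its support is not a point, all conjugates of the values of $t_M$ on $G(\Fk)$ are $O(q^{-k/2})$.

We first prove $(1)$ when $G$ is a torus or an abelian variety. The arithmetic group normalizes a finite irreducible group, so it is finite modulo scalars. After twisting by a Weil number of weight zero, it is finite. Hence some monic polynomial over $\Z$ annihilates the class of $M$ in the Grothendieck ring, modulo finitely many negligible sheaves. Write these as in $(F2)$, over a larger $\F_q$ if necessary, and let $m$ kill their character sheaves. For each subgroup $S$ which occurs, choose $a_S\in mS(\Fk)$ of order tending to infinity. Then $S(M,\chi)$ is an algebraic integer whenever all $\chi(a_S)\neq1$.

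Let $f$ be the convolution of $t_M$ with all the functions $\delta_{a_S}-\delta_0$. Its Fourier transform is integral at every $\chi$, so $|G(\Fk)|f$ has integral values. Now $f$ is integral away from $p$, and by Lemma \ref{index} the $p$-part $p^b$ of $|G(\Fk)|$ is constant for admissible $k$. Thus $p^bf$ has integral values. If the support is not a point, all their conjugates tend to zero, so $f=0$. Then $S(M,\chi)=0$ outside a set of density tending to zero. By $(F4)$ the trace of $M$ vanishes on a coset of $H$, which contradicts Schur orthogonality.

We next prove $(2)$ when $G$ is an abelian variety. Twisting by a lisse sheaf of rank one multiplies the determinant of Frobenius on the cohomology by the value of that sheaf on a zero-cycle attached to $M$ \cite{UYZ}. For almost all $\chi$ the cohomology is a line. So for each $k$ there are $a\in G(\Fk)$ and $\epsilon$ with $|\epsilon|=1$, such that $S(M,\chi)=\epsilon\chi(a)$ for almost all $\chi$. Since $\sum_x|t_M(x)|^2\to1$, Plancherel's formula gives $|t_M(a)|\to1$. Hence the support is a point.

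In general, $G$ is isogenous over $\bar\F_q$ to a product $T\times\cA$ of a torus and an abelian variety. Pushing forward and taking a non-negligible constituent, we may assume $G=T\times\cA$. It remains to show, under either hypothesis, that the support projects to a point of $\cA$. Suppose not, and put $\Phi=R\pi_!(-\otimes\cL)$ with $\cL$ as in $(F3)$. This functor commutes with convolution.

In case $(1)$ there are finitely many simple objects in the Tannakian category generated by $M$. We apply $(F3)$ to them and to all constituents of their pairwise convolutions. The non-negligible constituents of their images then form a finite set closed under tensor product, so they have finite groups. In case $(2)$ one has $e(\Phi M)=1$. In both cases, by what precedes, the semisimple sheaf $\Phi M$ has a summand supported at a point $a\in\cA$.

The reduction of $\cL$ in characteristic $\ell$ is trivial, so that of $\Phi M$ does not depend on $\cL$. By d\'evissage, the cohomology sheaves of $\Phi M$ are lisse on a stratification independent of $\cL$. Thus $a$ lies in a finite set independent of $\cL$. For each $a$ in this set, $M|_{T\times\{a\}}$ lies in perverse degrees $\leq-1$, because $M$ is simple and not supported there. Include the perverse cohomology sheaves of these restrictions in the application of $(F3)$. Then the stalk of $\Phi M$ at $a$ vanishes in degree zero, a contradiction. \endproof

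\begin{cor}\label{connected}
Let $M=\bigoplus M_\nu$. For all sufficiently divisible $m$, the geometric group of $[m]_*M$ is connected.
\end{cor}

\proof Every point of $G(\bar\F_q)$ is torsion. So the skyscrapers $\delta_x$ in the category generated by $M$ are characters of finite order of its group, and there are finitely many. Let $m$ kill all these $x$. A simple object of the category generated by $[m]_*M$ is a constituent of $[m]_*M'$, for some simple $M'$ in the category generated by $M$. If it has finite group, it is punctual by Lemma \ref{punctual}. Then $M'$ is one of the $\delta_x$, and the object is trivial. Thus the group has no non-trivial finite quotient. \endproof

\subsection{Unitary class functions}

\begin{lem}\label{compact}
Let $H$ be a closed connected normal subgroup of a compact Lie group $K$, and let $\gamma\in K$. Let $V_\nu$ be finitely many representations of $K$ whose restrictions to $H$ are irreducible and pairwise non-isomorphic, and let $C_\nu$ be square matrices. If $F(g)=\sum C_\nu\,\tr(g|V_\nu)$ is unitary for all $g\in H\gamma$, then $C_\nu=0$ whenever $\dim V_\nu>1$.
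\end{lem}

\proof By Schur orthogonality, it is enough to prove that $F$ is constant on each coset of the derived group of $H$ in $H\gamma$. This will only use that $F$ is a unitary matrix of linear combinations of characters. So we assume that $H$ is semisimple and prove that $F$ is constant on $H\gamma$.

Choose $\gamma$ in its coset so that it preserves a pinning of $H$. The identity component $H'$ of its centralizer in $H$ is then semisimple. If $S$ is a maximal torus of $H'$, every element of $H\gamma$ is $H$-conjugate to an element of $S\gamma$ (\cf \cite{BtD}, IV.4).

Let $\alpha$ be a root of $H'$. Each coset of the coroot circle in $S$ contains a point $t$ with $\alpha(t)=1$. The Laurent polynomial $z\mapsto F(\alpha^\vee(z)t\gamma)$ is invariant under $z\mapsto z^{-1}$, by the reflection in $\alpha$. It is thus a polynomial in the real variable $z+z^{-1}$, with unitary values. If its degree were positive, its leading coefficient $W$ would satisfy $WW^*=0$. So it is constant. The coroot circles generate $S$, and the lemma follows. \endproof

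\begin{prop}\label{rankone}
After dilation by any sufficiently divisible integer, the geometric group of $\bigoplus M_\nu$ is connected and $e(M_\nu)=1$ for all $\nu$. Moreover, on the coset $H\gamma$ given by $(F4)$,
\begin{equation}\label{F}
F(g)F(g)^*=cI,\qquad F(g)=\sum C_\nu\,\tr(g|M_\nu).
\end{equation}
\end{prop}

\proof Connectedness follows from Corollary \ref{connected}. By \eqref{expansion} and the support condition for intersection complexes, the function $(-1)^dQ^{-1/2}1_D-\sum C_\nu t_{M_\nu}$ tends to zero in $\ell^2$-norm. Its Fourier transform therefore tends to zero outside a set of $\chi$ of density tending to zero. So \eqref{F} follows from \eqref{unitary} and $(F4)$.

By Lemma \ref{compact}, $e(M_\nu)\leq1$. Integrating the trace of \eqref{F} over $H\gamma$ gives $\sum\tr(C_\nu C_\nu^*)=rc$, the sum being over the non-negligible $M_\nu$. On the other hand $\sum|D_{ij}|=r(n_k+1)$, so \eqref{expansion} and Chebotarev's theorem give the same equality with the sum over all $\nu$. Hence no $M_\nu$ is negligible. \endproof

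\section{Subvarieties of Euler characteristic one}\label{euler}

In this section we determine the $M_\nu$. We begin with a geometric statement over $\bar\F_q$.

\begin{lem}\label{stable}
Let $Y$ be an irreducible closed subvariety of dimension $h\geq1$ in a torus $G$ of dimension $2h$. Assume that $e(\IC_Y)=1$, that $Y+Y$ is dense in $G$, and that
\begin{equation}\label{strict}
2\dim\pi_S(Y)>\dim G/S
\end{equation}
for every subtorus $0\neq S\neq G$. Then $h=1$.
\end{lem}

\proof Let $\sigma:Y\times Y\to G$ be the sum map, which is generically finite. Suppose that a non-trivial character sheaf of finite order is trivial on a dense open subset of $Y$. Then $Y$ lifts birationally to the corresponding isogenous cover of $G$. This preserves the hypotheses and lowers the degree of $\sigma$. We may thus assume that there is no such sheaf.

We first show that $\sigma$ has separable degree two. Let $\rho$ be the local system $\sigma_*\bar\Q_\ell$ on a dense open subset of $G$. The intersection complexes of its irreducible constituents occur in the perverse cohomology of $\IC_Y*\IC_Y$ in degree zero, which has Euler characteristic one. So at most one of them, counted with multiplicity, is not negligible. We claim that any negligible one is trivial.

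By $(F2)$, such a constituent is $\cL\otimes\pi_S^*\rho'$, with $s=\dim S>0$ and $\IC(\rho')$ not negligible on $G/S$. By Frobenius reciprocity there is, generically on $Y\times Y$, a non-zero map
\begin{equation}\label{recip}
\cL^{-1}\boxtimes\cL^{-1}\to(\pi_S\sigma)^*\rho' .
\end{equation}
Suppose $S\neq G$. Let $b=h-\dim\pi_S(Y)$, so that \eqref{strict} reads $s>2b$. Choose a smooth dense open $U\subset Y$ on which the fibers of $\pi_S$ have dimension $\leq b$. The complex $J=R\pi_{S!}(\cL^{-1}|_U[h])$ lies in perverse degrees $\leq b$. By $(F1)$, the perverse cohomology of $J*J$ in degree $s$ is negligible.

Now the generic fiber of $\pi_S\sigma:U\times U\to G/S$ has dimension $s$. By \eqref{recip} and the trace map, $\rho'$ is generically a quotient of $R^{2s}(\pi_S\sigma)_!(\cL^{-1}\boxtimes\cL^{-1})$. At the generic point of $G/S$ this sheaf is the perverse cohomology of $J*J$ in degree $(2s-2h)+(2h-s)=s$. This is a contradiction. So $S=G$, and \eqref{recip} shows that $\cL$ is generically trivial on $Y$, hence trivial. The claim is proved.

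The trivial constituent occurs once in $\rho$, so $\rho$ has at most two constituents. The involution $\iota(x,y)=(y,x)$ splits $\rho$ into two summands of equal rank, one of which contains the trivial constituent. Thus $\rho$ has rank two.

Let $E_0\subset E$ be the function fields of $G$ and $Y\times Y$, and $E_1$ the separable closure of $E_0$ in $E$. Then $E_1/E_0$ is quadratic, with Galois group generated by $\iota$. Embed $G$ in $(\P^1)^{2h}$, which is simply connected. By purity of the branch locus, $E_1/E_0$ is ramified along some prime divisor of this variety. Let $w$ be its valuation. Since $E/E_1$ is purely inseparable, $w$ extends uniquely to $E$, and $\iota$ acts trivially on the residue field of the extension.

The residue field of $w$ on $E_0$ has transcendence degree $2h-1$. It is generated by the residues of those coordinates $u$ of $G$ for which $w(u)=0$. In $E$ such a coordinate is the product $u(x)u(y)$, and $\iota$ exchanges the two factors. So both factors are units, with the same residue. The residue field of $E_0$ is therefore contained in that of the function field of the first factor $Y$, which has transcendence degree $\leq h$. Hence $2h-1\leq h$. \endproof

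We return to the data of \S \ref{matrix}. Let
$$
T=\Res_{\F_{q^{3d}}/\F_q}\Gm\,/\,\Res_{\F_{q^d}/\F_q}\Gm ,
$$
and let $L\subset T$ be defined by the vanishing of the trace from $\F_{q^{3d}}$ to $\F_{q^d}$. Over $\bar\F_q$ one has $T=T_0^d$ and $L=L_0^d$, where $T_0=\Gm^3/\Gm$ and $L_0$ is the line $x+y+z=0$, a copy of $\P^1$ with three punctures. For admissible $k$, the group $T(\Fk)=\F_{Q^3}^\times/\F_Q^\times$ is the set of points of $\P^2(\F_Q)$, and the translates of $L(\Fk)$ are its lines \cite{Singer}.

\begin{prop}\label{support}
The group $G$ is a torus. For each support $X=X_\nu$ there are $m\geq1$ and an isogeny $\varphi:T\to G$ over $\F_q$ such that $mX=\varphi(L)$.
\end{prop}

\proof By $(+)$ and Proposition \ref{rankone}, $e(\IC_X)=1$ and $X(\Fk)$ contains a Sidon set of size $\gg Q$. This set has $\gg Q^2$ sums and differences, so $X+X$ and $X-X$ are dense in $G$. By Lemma \ref{punctual}, $G$ is a torus.

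For a subtorus $S$ over $\bar\F_q$, put $\Delta(S)=2\dim\pi_S(X)-\dim G/S$. This is non-negative because $X+X$ is dense. The dimension of $\pi_S(X)$ is the transcendence degree on $X$ of the characters trivial on $S$, so
$$
\Delta(S+S')+\Delta((S\cap S')^\circ)\leq\Delta(S)+\Delta(S').
$$
Call $S$ {\em tight} if $\Delta(S)=0$. The tight subtori include $0$ and $G$, and they are closed under sums and connected intersections.

No tight $S$ other than $0$ and $G$ is defined over $\F_q$. Indeed, let $\dim S=2s$ with $0<s<d$. The Sidon set projects to $O(q^{(d-s)k})$ points of $G/S$. So it contains $\gg q^{(d+s)k}$ pairs of distinct elements with the same projection. Their differences are distinct points of $S(\Fk)$, which has only $O(q^{2sk})$ elements.

Let $S_1$ be a minimal non-zero tight subtorus. Its Galois conjugates generate $G$. By minimality, one can choose $S_1,\dots,S_t$ among them so that $\prod S_i\to G$ is an isogeny. Let $G_i=G/\sum_{j\neq i}S_j$, and let $Y_i$ be the closure of the image of $X$. By tightness $\dim G_i=2\dim Y_i$, so the isogeny $G\to\prod G_i$ maps $X$ onto $\prod Y_i$.

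The direct image of $\IC_X$ contains the intersection complex of $\prod Y_i$, whence $\prod e(\IC_{Y_i})\leq1$. As $Y_i+Y_i$ has dimension $2\dim Y_i$, no non-zero subtorus stabilizes $Y_i$. By $(F2)$, $e(\IC_{Y_i})=1$. Moreover $Y_i$ satisfies \eqref{strict}. Otherwise the inverse image in $G$ of the offending subtorus would be tight, and would meet $S_i$ in a smaller non-zero tight subtorus. By Lemma \ref{stable}, $Y_i$ is a curve, and $t=d$.

If the normalization of $Y_i$ has genus $g$ and $s$ punctures, then $2g-2+s=1$. It carries two units which are independent modulo constants, so $s\geq3$. Hence $g=0$ and $s=3$.

We claim that each conjugate $S$ of $S_1$ is one of the $S_i$. Work up to isogeny, with $X=\prod Y_i$. Through a general point $(x_i)$ there passes a curve of $X$ contained in a coset of $S$. If its $i$-th coordinate is non-constant, then $S\to G_i$ is an isogeny, because $Y_i$ lies in no proper coset. Suppose that this happens for two indices $i,j$. Then $Y_j-x_j$ is a component of the image of $Y_i-x_i$ under the correspondence $S$. Fixing $x_i$ and varying $x_j$, we find that $Y_j$ has an infinite stabilizer, which is false. So only one coordinate varies, and $S=S_i$.

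Thus Frobenius permutes the $S_i$ cyclically, and $G_1,Y_1$ are defined over $\F_{q^d}$. The punctures of the normalization of $Y_1$ form the spectrum of an \'etale cubic $\F_{q^d}$-algebra $E$. This normalization is isomorphic to the trace zero line $L_1$ in $T_1=\Res_{E/\F_{q^d}}\Gm/\Gm$. The units of $L_1$ modulo constants are the characters of $T_1$. So $L_1\to G_1$ is the restriction of an isogeny followed by a translation, both over $\F_{q^d}$.

Restrict scalars to $\F_q$. The isogeny $G\to\Res\, G_1$ maps $X$ onto $\Res\, Y_1$. Compose it with an isogeny back to $G$ so as to obtain multiplication by an integer, and multiply further by $|G(\F_q)|$ to kill the translation. We get $mX=\varphi(\Res\, L_1)$ for an isogeny $\varphi:\Res\,T_1\to G$.

Finally, $v_k$ is a constant multiple of $|G(\Fk)|=|T_1(\F_Q)|$. If $E$ were not a field, this last number would be $(Q-1)^2$ or $Q^2-1$, contrary to Lemma \ref{powersum}. So $E=\F_{q^{3d}}$. \endproof

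We dilate once more, so that every support is of the form $\varphi(L)$, and we choose one $\varphi$ for each support. Proposition \ref{rankone} still applies. No non-trivial translation of $T$ preserves $L$, so $\varphi$ is injective on the geometric points of a dense open subset of $L$. Thus $M_\nu$ is the direct image of the intersection complex on $L$ of $\varphi^*\rho_\nu$.

\begin{lem}\label{kummer}
Geometrically, $\varphi^*\rho_\nu$ is the restriction of the character sheaf attached to a character $\theta$ of $T(\F_q)$.
\end{lem}

\proof By the Grothendieck--Ogg--Shafarevich formula, a perverse sheaf on $L_0$ has Euler characteristic at least its generic rank, with equality only if it is lisse and tame. By $(F3)$ and induction, the inequality also holds on $L_0^j$. Indeed, a suitably twisted direct image on $L_0^{j-1}$ is perverse, has the same Euler characteristic, and has generic rank equal to the Euler characteristic on the generic fiber.

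Applied to our sheaf, this shows that its Euler characteristic is at most one on the geometric generic fiber of each of the $d$ projections $L_0^d\to L_0^{d-1}$. So it has rank one, and on each such fiber it is lisse and tame. It is therefore given on that fiber by a character sheaf of finite order of $T_0$.

Divide by the external product of these $d$ sheaves. The quotient is trivial on the geometric generic fiber in each direction. It descends successively along the $d$ projections, and so is trivial. Restriction of character sheaves from $T$ to $L$ is injective. Hence the external product is invariant under Frobenius, and comes from a character of $T(\F_q)$. \endproof

We may therefore index the terms of \eqref{expansion} by pairs $\nu=(\varphi,\theta)$. After absorbing roots of unity in the $C_\nu$, one has $\tau_\nu(\varphi(x))=\theta(\Nm\, x)$ for general $x\in L(\Fk)$, where $\Nm:T(\Fk)\to T(\F_q)$ is the norm.

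\section{Gauss sums and the Singer group}\label{singer}

In this section we show that only one support occurs, and we reconstruct the plane.

\subsection{The divisor of a sheaf of Euler characteristic one}

Each $M_\nu$ is a character $z_\nu$ of the connected group $H$. Let $\epsilon_\nu$ be its value at $\gamma$, so that
$$
F(h\gamma)=\sum C_\nu\epsilon_\nu z_\nu(h).
$$
We need the multiplicative relations among the $z_\nu$. We obtain them from \cite{GL}, in the way Rojas-Le\'on \cite{RL} obtains the relations among Gauss sums.

Identify each one-dimensional subtorus $S$ of $G_{\bar\F_q}$ with $\Gm$. By \cite{GL}, Th\'eor\`eme 8.6.1, the group of objects of dimension one is the product of the group of skyscrapers and a free abelian group. A basis of the latter is formed by the sheaves $(\cL_\psi\otimes\cL_\xi)[1]$ on the subtori $S$, where $\cL_\psi$ is a fixed Artin--Schreier sheaf and $\xi$ is a tame character. We call the component in the free group the {\em divisor}. Skyscrapers are torsion and $H$ is connected, so a character of $H$ is determined by its divisor.

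By the Hasse--Davenport product formula, the direct image of $(\cL_\psi\otimes\cL_\eta)[1]$ under the power map $[\mu]:\Gm\to S$ has divisor ${\rm sign}(\mu)\sum_{\xi^\mu=\eta}(S,\xi)$ (\cf \cite{RL}, \S 3). Embed the tame characters of finite order in $\C^\times$, and encode a divisor $\sum n_\xi(S,\xi)$ by the rational function $\prod(1-\xi t)^{n_\xi}$. The divisor just written becomes
\begin{equation}\label{R}
(1-ut^a)^{\pm1}.
\end{equation}
Here $a$ is the prime-to-$p$ part of $|\mu|$ and the sign is that of $\mu$. For fixed $\mu$ the number $u$ determines $\eta$, and $u=1$ if and only if $\eta=1$.

The torus $T$ has $3d$ coordinate cocharacters $\lambda_i$. Let $\theta_i$ be the pull-back of $\theta$ along $\lambda_i$. Modulo negligible sheaves, the direct image of $\cL_\psi(x+y+z)[3]$ from $\Gm^3$ to $T_0$ is $\IC_{L_0}$; this is the expression of a Jacobi sum by Gauss sums. Hence $M_{(\varphi,\theta)}$ is the convolution of the direct images of the $(\cL_\psi\otimes\cL_{\theta_i})[1]$ under the $\varphi\lambda_i$. Its divisor is carried by a set $\Sigma_\nu$ of $3d$ distinct subtori, and on each of them it has the form \eqref{R}.

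Frobenius permutes the $\lambda_i$ cyclically and fixes $\varphi$ and $\theta$. This has three consequences.

$\bullet$~Two sets $\Sigma_\nu$ are equal or disjoint.

$\bullet$~The character $\theta$ is determined by any one $\theta_i$.

$\bullet$~The divisor of $z_\nu^{\pm1}$ is determined by its component on any one $S\in\Sigma_\nu$.

\begin{prop}\label{single}
All the $M_\nu$ have the same support.
\end{prop}

\proof Say that $M_\nu$ occurs in column $j$ if that column of $C_\nu$ is non-zero, and let $b_{\nu j}$ be the sum of its entries. Summing all the entries of \eqref{F} gives
\begin{equation}\label{scalar}
\sum_j\Big|\sum_\nu b_{\nu j}\epsilon_\nu z_\nu\Big|^2=rc\qquad\text{on }H .
\end{equation}
Suppose that two supports occur in the same column. By $(+)$, two distinct plain sheaves $M_1,M_2$ occur there. Let $M_3,M_4$ be any two of the $M_\nu$ which occur in a common column and satisfy $z_3/z_4=z_1/z_2$. It is enough to show that always
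\begin{equation}\label{alt}
(z_3,z_4)=(z_1,z_2)\quad\text{or}\quad(z_3,z_4)=(z_2^{-1},z_1^{-1}).
\end{equation}
Indeed, in the second case $M_3,M_4$ are the plain sheaves on $-X_2,-X_1$. These are the duals of $M_2,M_1$ over $\F_q$, so $\epsilon_3/\epsilon_4=\epsilon_1/\epsilon_2$. By $(+)$, the coefficient in \eqref{scalar} of the non-trivial character $z_1/z_2$ is then a positive multiple of $\epsilon_1/\epsilon_2$, which is impossible.

We exclude three cases in turn.

$(i)$~Suppose $\Sigma_1\neq\Sigma_2$. The divisor of $z_1/z_2$ is carried exactly by $\Sigma_1\cup\Sigma_2$, so $\{\Sigma_3,\Sigma_4\}=\{\Sigma_1,\Sigma_2\}$. Comparing the divisors on these two sets gives \eqref{alt}.

In the remaining cases $\Sigma_1=\Sigma_2$. The non-zero divisor of $z_1/z_2$ is then carried by this one set, which must also be $\Sigma_3$ and $\Sigma_4$. Fix $S$ in it, and let $(1-u_it^{a_i})^{s_i}$ encode the divisor of $z_i$ on $S$. One has $u_1=u_2=1$.

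$(ii)$~Suppose $s_1=-s_2$. The function attached to $z_1/z_2$ is $((1-t^{a_1})(1-t^{a_2}))^{s_1}$, with a double zero or pole at $t=1$. This forces $u_3=u_4=1$ and $s_3=-s_4=s_1$. Then $\{a_3,a_4\}=\{a_1,a_2\}$, and \eqref{alt} follows.

$(iii)$~Suppose $s_1=s_2$, so that $a_1\neq a_2$. Case $(ii)$ is now excluded in every column, so $s_3=s_4$ by $(+)$. After exchanging the indices $3$ and $4$ if $s_3\neq s_1$, we have
$$
\frac{1-t^{a_1}}{1-t^{a_2}}=\frac{1-u_3t^{a_3}}{1-u_4t^{a_4}} .
$$
The degrees give $a_1-a_2=a_3-a_4$. If $a_1<a_2$, the first non-constant terms of the two power series give $a_3=a_1$ and $u_3=1$, and then $a_4=a_2$ and $u_4=1$. The case $a_1>a_2$ is symmetric. This is again \eqref{alt}.

So each column involves a single support. The same holds for rows, since $F^*F=cI$. Given two rows $i,i'$, the point $P_i$ is joined to all other points of the orbit of $P_{i'}$, so
$$
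\sum_j|D_{ij}||D_{i'j}|\geq|A_k|-1\gg Q^2 .
$$
For some $j$, both $D_{ij}$ and $D_{i'j}$ therefore have size $\gg Q$. Thus rows $i$ and $i'$ involve the same support as column $j$. \endproof

\subsection{Reconstruction of the plane}

Let $\varphi(L)$ be the common support, write $C_\theta$ for $C_{(\varphi,\theta)}$, and set
$$
V(t)=\sum_\theta C_\theta\,\theta(t),\qquad t\in T(\F_q).
$$
There is a dense open $L^\circ\subset L$ on which $\varphi$ is injective and such that
\begin{equation}\label{generic}
1_D(\varphi(x))=V(\Nm\, x),\qquad x\in\Lambda:=L^\circ(\Fk).
\end{equation}
The set $\Lambda$ contains all but $o(Q)$ of the $Q+1$ points of $L(\Fk)$.

\begin{lem}\label{perm}
One has $c=1$, each $V(t)$ is a permutation matrix, and $W(t)=V(t)V(0)^{-1}$ is a representation of $T(\F_q)$.
\end{lem}

\proof By \eqref{R}, the characters $z_\theta/z_{\theta'}$ with $\theta\neq\theta'$ are non-trivial and pairwise distinct. So \eqref{F} gives $C_\theta C_{\theta'}^*=0$ for $\theta\neq\theta'$, and $\sum C_\theta C_\theta^*=cI$. It follows that $V(t)V(t')^*$ depends only on $t-t'$, and equals $cI$ for $t=t'$.

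Non-trivial characters $\theta$ are geometrically non-trivial on $L$. By Chebotarev's theorem, every $t$ is therefore the norm of a point of $\Lambda$. By \eqref{generic} the entries of $V(t)$ are $0$ or $1$. Its $r$ rows are non-zero and have disjoint supports in $r$ columns, so it is a permutation matrix and $c=1$. Finally $V(t)V(t')^{-1}=W(t-t')$, which shows that $W$ is a homomorphism. \endproof

\proof[Proof of Theorem \ref{main}] Assume the theorem false, and consider the planes $\Pi_k$ of Proposition \ref{reduction}. By \eqref{generic} and Lemma \ref{perm}, $\varphi(\Lambda)\subset A_k$. The differences of elements of $\Lambda$ fill more than half of $T(\Fk)$, so $\varphi(T(\Fk))\subset A_k$. Identifying permutation matrices with permutations, we let $T(\Fk)$ act on the set of points of $\Pi_k$ by
$$
t\cdot(aP_i)=(a+\varphi(t))P_{W(\Nm\,t)i}.
$$
We also define a bijection $\beta$ from points to lines by $\beta(aP_{V(0)j})=aB_j$. Then \eqref{generic} says that
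$$
x\cdot P\in\beta(P)\qquad\text{for all points $P$ and all }x\in\Lambda .
$$

Since $\varphi$ is injective on $\Lambda$, the lines $\beta((-y)\cdot P)$, $y\in\Lambda$, are distinct. Each passes through $P$ and through the $|\Lambda|-1$ further points $(x-y)\cdot P$, $x\in\Lambda\setminus\{y\}$. So every orbit has at least $(1-o(1))Q^2$ elements. As $c=1$, both the plane and the group have $(1+o(1))Q^2$ elements. The action is therefore simply transitive. We identify the points with $T(\Fk)$. Then $n_k=Q$, and each line $\beta(t)$ contains $t+\Lambda$.

Suppose that $\beta(t)$ contains a point $t+u$ with $u\notin L(\Fk)$. Consider the solutions of
$$
u=x-y+z,\qquad x,y,z\in L(\Fk).
$$
Every non-zero element of $T(\Fk)$ is in exactly one way a difference of two elements of $L(\Fk)$. Hence each $x$ occurs in exactly one solution, each $z$ in exactly one, and each $y$ in at most two. So all but $o(Q)$ of the $Q+1$ solutions have $x,y,z\in\Lambda$. For such a solution, the lines $\beta(t)$ and $\beta(t+x-y)$ both contain the distinct points $t+x$ and $t+u$. They coincide, so $x=y$ and $u=z$, contrary to the choice of $u$.

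Thus $\beta(t)\subset t+L(\Fk)$, and equality holds by counting. The plane $\Pi_k$ is $\P^2(\F_Q)$. This contradicts Proposition \ref{reduction}, and the theorem is proved. \endproof

\end{document}
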